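\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, latexsym}
\def\pf{\noindent{\it Proof. }}
\def\qed{{\quad\mbox{$\blacksquare$}}\medskip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\OO{{\mathcal O}}
\def\K{{\mathcal K}}
\def\pp{{\mathfrak p}}
\def\te{{\tilde e}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Normal $p$-Complements in Hopf Algebras of Dimension $mp$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a Hopf algebra, semisimple or not, of dimension $mp$ over an
algebraically closed field of characteristic 0, where $p$ is an odd prime not
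dividing $m$, and let $a\in H$ be a group-like element of order $p$. We prove an
analogue of Burnside's normal $p$-complement theorem: if no simple subcoalgebra
of dimension prime to $p$ conjugates $a$ to a different power of $a$, then $a$ is
central or $H$ has a normal Hopf subalgebra of dimension $m$. It follows that for
$p>m$, with no condition on subcoalgebras, $H$ is built by extensions from two
cyclic groups and a Hopf algebra of dimension dividing $m$. It also follows that
every Yetter-Drinfeld Hopf algebra of dimension prime to $p$ over the group of
order $p$ is an ordinary Hopf algebra, and that a Hopf algebra of square-free
dimension is semisimple as soon as $S^4$ preserves its simple subcoalgebras and
those of its dual.
\end{abstract}

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic 0. For distinct primes
$p<q$, Hopf algebras of dimension $pq$ over $k$ were shown to be semisimple for
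twin primes in \cite{Ng04}, for $q\le 2p+1$ in \cite{EG04}, for $p=2$ in
\cite{Ng05}, for $q\le 4p+11$ in \cite{Ng08}, and recently in all cases by Zhen,
Liu and Yu \cite{ZLY26}. Behind these results is the question of Andruskiewitsch
\cite[Question 6.5]{And02} whether every Hopf algebra of square-free dimension is
semisimple. The answer is yes for quasitriangular Hopf algebras
\cite{Nat06, BYZ26}. For finite groups, the basic tool at a prime which divides
the order only once is Burnside's normal $p$-complement theorem. For Hopf
algebras, the effect of a group-like element of order $p$ has been worked out one
family of dimensions at a time, for instance for $4p$ in \cite{CN11} and for $8p$
in \cite{NW26}.\\

In this paper we prove Burnside's theorem for an arbitrary Hopf algebra $H$ of
dimension $mp$, where $p$ is an odd prime not dividing $m$. Let $a\in H$ be a
group-like element of order $p$, and suppose that $aC=Ca^w$, for a simple
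subcoalgebra $C$ of dimension prime to $p$, can only hold when $a^w=a$. For a group
algebra this says that the normalizer of $\langle a\rangle$ centralizes it. Then
$a$ is central, or $H=K\rtimes\langle a\rangle$ for a normal Hopf subalgebra $K$ of
dimension $m$ (Theorem \ref{t:main}). We have not found this in the literature even
for semisimple $H$. It has three consequences.
\begin{itemize}
\item If $p>m$, the mere existence of $a$ forces $H$ to be an iterated extension
of two cyclic group algebras and a Hopf algebra of dimension dividing $m$
(Theorem \ref{t:large}). This holds for every $m$.
\item A Yetter-Drinfeld Hopf algebra over a cyclic group of odd square-free order
prime to its dimension is an ordinary Hopf algebra (Theorem \ref{t:yd}).
Sommerh\"auser \cite{Som02, Som16} proved this, over all finite abelian groups, for
commutative semisimple algebras. We need neither assumption on the algebra.
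\item Andruskiewitsch's question has a positive answer whenever $S^4$ preserves the
simple subcoalgebras of $H$ and of $H^*$ (Theorem \ref{t:sf}).
\end{itemize}
We are not able to remove the hypothesis on $S^4$, so the question is not settled
in full.\\

The proof compares two cyclotomic integers $u$ and $v$ of absolute value at most
$m$. The first has absolute value $m$ only if $a$ is central, and the second only
if there is a normal complement. Divisibility relations between $u$ and $v$ are
obtained as $p$-adic limits of traces of rotation operators on tensor powers.
These operators come from cyclic cohomology \cite{CM99} and from the theory of
Frobenius-Schur indicators \cite{KSZ06, NS07, KMN12}, and the use of Galois theory on
their traces goes back to \cite{KSZ06}. The numbers $pu$ and $pv$ are
non-semisimple versions of the formal codegrees of Ostrik \cite{Ost09}. Orbits of
simple modules under group-like elements are used as in \cite{EG04, Ng08}.

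\section{Notation and Preliminaries}
Unless otherwise stated, $p$ is an odd prime, $m$ is prime to $p$, and $H$ is a Hopf
algebra of dimension $n=mp$ over $k$ with antipode $S$. Modules are
finite-dimensional left modules, and $\Irr(H)$ is the set of classes of simple
ones. We write $\Delta(h)=h_1\otimes h_2$, and
$$
\gamma\rightharpoonup h=h_1\gamma(h_2),\qquad h\leftharpoonup\gamma=\gamma(h_1)h_2
\qquad(\gamma\in H^*,\ h\in H).
$$
We fix a primitive $p$th root of unity $\zeta\in k$. The symbol $\Z_p$ stands for
the $p$-adic integers, and $\F_p=\Z/p\Z$. The ring $\OO=\Z_p\otimes\Z[\zeta]$ is a
complete discrete valuation ring with maximal ideal $\pp=(1-\zeta)$. Inside its
field of fractions, $\Q(\zeta)\cap\Q_p=\Q$.

The orders of the groups $G(H)$ and $G(H^*)$ of group-like elements divide $n$
\cite{NZ89}. Let $\Lambda\in H$ be a non-zero left integral and $\lambda\in H^*$ a
non-zero right integral. The distinguished group-like elements $g\in G(H)$ and
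$\alpha\in G(H^*)$ are defined by $\gamma\lambda=\gamma(g)\lambda$ and
$\Lambda h=\alpha(h)\Lambda$. They are fixed by all Hopf automorphisms, so they are
central in $G(H)$ and $G(H^*)$. By \cite{Rad76},
\begin{equation}\label{e:radford}
S^4(h)=g(\alpha\rightharpoonup h\leftharpoonup\alpha^{-1})g^{-1}.
\end{equation}
For $\gamma\in G(H^*)$ we denote the corresponding one-dimensional module by
$k_\gamma$ or just $\gamma$, and we write $\gamma V$ and $V\gamma$ for its tensor
products with $V$.

\begin{lem}{\rm \cite[Lemma 1.4]{Ng08}}\label{l:ng}
If $V$ is indecomposable and $\gamma V\cong V$, then the order of $\gamma$ divides
$\dim V$. By duality, the same holds if $V\gamma\cong V$.\qed
\end{lem}

Let $G_0(H)$ be the Grothendieck ring of all modules and $K_0(H)$ the Grothendieck
group of projective modules. Under the tensor product, $K_0(H)$ is a
$G_0(H)$-bimodule and a ring, possibly without unit. Functions on $G_0(H)$ are
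applied to $K_0(H)$ through the natural map $K_0(H)\to G_0(H)$, and additive maps are
extended linearly when scalars are extended.

Let $\chi$ be a ring homomorphism from $G_0(H)$ to a field of characteristic 0, and
$X$ a module. Then $\chi(X)$ is an eigenvalue of the matrix of multiplication by
$X$. This matrix has non-negative integer entries and a positive eigenvector with
eigenvalue $\dim X$. Hence $\chi(X)$ is an algebraic integer, and
\begin{equation}\label{e:perron}
|\chi(X)|\le\dim X\quad\mbox{in every complex embedding.}
\end{equation}

For projective $P$ put $t(P)=\dim\Hom_H(P,k)$. For $V\in\Irr(H)$ let $V^*$ be the
dual for which $\Hom_H(V\otimes X,k)\cong\Hom_H(X,V^*)$, and let $P^V$ be the
projective cover of $V^*$. Then $t(VP^{V'})=\delta_{V,V'}$. Consequently
\begin{equation}\label{e:dual}
x=\sum_V t(Vx)P^V\quad(x\in K_0(H)),\qquad P^V\gamma=P^{\gamma^{-1}V},
\end{equation}
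and $\sum_V\dim V\dim P^V=n$. To an additive function $\chi$ on $G_0(H)$ we attach
$R_\chi=\sum_V\chi(V)P^V$. It satisfies
\begin{equation}\label{e:R}
t(XR_\chi)=\chi(X),\qquad XR_\chi=\sum_V\chi(VX)P^V\qquad(X\in G_0(H)).
\end{equation}

All our congruences come from the following observation.

\begin{lem}\label{l:galois}
Let $F\subset k$ be a finitely generated field and $q$ a prime. There is an integer
$r_0$ with the following property. If $E$ is a matrix of finite order over $F$,
$\theta\in F$ is a root of unity of order divisible by $q$, and $r\ge r_0$, then the
multiplicity of $\theta$ as an eigenvalue of $E^{q^r}$ is divisible by $q^{r-r_0}$.
\end{lem}
\pf The eigenvalues $\xi$ of $E$ with $\xi^{q^r}=\theta$, counted with multiplicity,
form a union of conjugacy classes over $F$. Each $F(\xi)$ contains a primitive
$q^{r+1}$th root of unity $\eta$, so the size of each class is a multiple of
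$$
[F(\eta):F]=q^r(q-1)/[F\cap\Q(\eta):\Q].
$$
The denominator is bounded, since the algebraic closure of $\Q$ in $F$ is a number
field.\qed

From now until Theorem \ref{t:main}, we fix $\beta\in G(H^*)$ of order $p$. Define the
Hopf automorphism
$$
\varphi(h)=\beta\rightharpoonup h\leftharpoonup\beta^{-1}.
$$
Thus $\varphi=id_H$ if and only if $\beta$ is central in $H^*$. The $p$-part of
$\alpha$ commutes with $\beta$, and so it lies in $\langle\beta\rangle$ because
$p^2\nmid n$. As $p$ is odd, \eqref{e:radford} gives
\begin{equation}\label{e:S2}
S^2=\tau\circ\ad\ell\circ\varphi^c,\qquad\beta(\ell)=\zeta^s
\end{equation}
for some $c,s\in\F_p$. Here $\ell\in\langle g\rangle$ satisfies $\ell^p=1$, and $\tau$ is
a power of $S^2$ whose order $N$ is prime to $p$. The automorphisms $\varphi$ and
$\tau$ commute with each other and with $h\mapsto\beta\rightharpoonup h$. Both fix
$\ell$ and $\beta$.

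An {\em equivariant module} is an $H$-module $V$ with commuting linear operators, again
called $\varphi$ and $\tau$, such that $\varphi^p=\tau^N=id_V$,
$\varphi(hv)=\varphi(h)\varphi(v)$ and $\tau(hv)=\tau(h)\tau(v)$. On tensor products
these operators act diagonally. Examples are $H$ itself, and $k_\beta$ with
$\varphi=\tau=1$. We also need two structures on the trivial module $k$. The first,
$\psi$, has $\varphi=\zeta$ and $\tau=1$. The second, $\omega$, has $\varphi=1$ and
$\tau$ a primitive $N$th root of unity. If $X_0$ is the equivariant module $X$ with
its $H$-action made trivial, then $v\otimes h\mapsto h_1v\otimes h_2$ is an equivariant
isomorphism
\begin{equation}\label{e:free}
X_0\otimes H\cong X\otimes H .
\end{equation}

For an equivariant module $V$ and $x,y\in\F_p$, let
$$
W_y(V)=k_{\beta^y}\otimes_HV,\qquad
W_{x,y}(V)=\{w\in W_y(V)\,|\,\varphi(w)=\zeta^xw\}.
$$
The space $W_y(H)=W_{0,y}(H)$ is one-dimensional, and
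\begin{equation}\label{e:shift}
W_{x,y}(V\psi)\cong W_{x-1,y}(V),\qquad W_{x,y}(V\beta)\cong W_{x,y-1}(V).
\end{equation}

\begin{lem}\label{l:rot}
Let $T$ be the operator $\tau\ell\varphi^{c-y}$ on $V$. The rule
$$
v_1\otimes v_2\otimes\cdots\otimes v_j\mapsto v_2\otimes\cdots\otimes v_j\otimes Tv_1
$$
induces an operator $E_j(V)$ on each $W_{x,y}(V^{\otimes j})$. One has
$E_{ij}(V)^i=E_j(V^{\otimes i})$, and
\begin{equation}\label{e:power}
E_j(V)^j=\zeta^{\,sc-(x-s)(y-c)}\,\tau\quad\mbox{on }W_{x,y}(V^{\otimes j}).
\end{equation}
\end{lem}
\pf Put $\gamma=\beta^y$. By \eqref{e:S2},
$$
T(hv)=S^2\varphi^{-y}(h)\,Tv=\gamma(h_1)\gamma^{-1}(h_3)S^2(h_2)\,Tv .
$$
For $w\in V^{\otimes(j-1)}$, the relation $hw\otimes v=\gamma(h_1)\,w\otimes S(h_2)v$ holds
in $W_y(V^{\otimes j})$. Hence the rule sends $h_1v\otimes h_2w$ to
$$
h_2w\otimes T(h_1v)=\gamma(h_1)\,w\otimes S(h_3)S^2(h_2)Tv=\gamma(h)\,w\otimes Tv ,
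$$
and so it is well defined on $W_y(V^{\otimes j})$. It commutes with $\varphi$. The
operator $T$ of a tensor product is $T\otimes T$, which gives the first identity and
shows that $E_j(V)^j$ is induced by $\tau\ell\varphi^{c-y}$. On $W_{x,y}$, the element
$\ell$ acts by $\zeta^{sy}$ and $\varphi^{c-y}$ acts by $\zeta^{x(c-y)}$. This gives
\eqref{e:power}.\qed

In particular $E_j(V)$ has finite order. For a prime $q$, let $\nu^q_{x,y}(V)$ be the
trace of the $q$-part of $E_q(V)$ on $W_{x,y}(V^{\otimes q})$. It is an algebraic
integer.

\begin{lem}\label{l:ind}
{\rm (i)} The function $\nu^q_{x,y}$ is additive on direct sums.

{\rm (ii)} For fixed $V$ there is an $r_0$ such that, for $r\ge r_0$,
$$
\nu^q_{x,y}(V^{\otimes q^r})\equiv\dim W_{x,y}(V^{\otimes q^{r+1}})\pmod{q^{r-r_0}}.
$$

{\rm (iii)} If $(x-s)(y-c)=sc$, then $\nu=\nu^p_{x,y}$ takes values in $\Z[\zeta]$, and
$$
\nu(V\omega)=\nu(V),\qquad\nu(V\psi)=\zeta^{c-y}\nu(V),\qquad
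\nu(V\beta)=\zeta^{s-x}\nu(V).
$$
\end{lem}
\pf (i) The module $(V\oplus V')^{\otimes q}$ is a direct sum indexed by the words of
length $q$ in $V$ and $V'$. The $q$-part of $E_q$ is a power $E_q^d$ with $d\equiv1
\pmod q$. It shifts the words cyclically, so only the two constant words contribute
to its trace.

(ii) Choose a finitely generated field $F$ which contains the $qpN$th roots of unity
and over which $H$, $\beta$, $\ell$ and the equivariant module $V$ are defined. All the
operators $E_j(V)$ are then defined over $F$. The eigenvalues of
$E_q(V^{\otimes q^r})=E_{q^{r+1}}(V)^{q^r}$ are $qpN$th roots of unity. Those of order
prime to $q$ have $q$-part 1, and Lemma \ref{l:galois} applies to the others.

(iii) Here $E_p(V)^{pN}=1$, so the $p$-part of $E_p(V)$ has order dividing $p$.
Replacing $V$ by $V\omega$ or $V\psi$ does not change the space
$W_{x,y}(V^{\otimes p})$. It multiplies $E_p$ by an $N$th root of unity or by
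$\zeta^{c-y}$, respectively. Next, the operator $\varphi$ is an $H$-isomorphism
$\beta V\to V\beta$, since $\varphi(h\leftharpoonup\beta)=\beta\rightharpoonup h$. Use it to
move all the factors $k_\beta$ of $(V\beta)^{\otimes p}$ to the right. As $\beta^p=1$, we
obtain an equivariant isomorphism
$$
\Theta=1\otimes\varphi\otimes\cdots\otimes\varphi^{p-1}:(V\beta)^{\otimes p}\to V^{\otimes p}.
$$
The operator $T$ of $V\beta$ is $\zeta^s$ times that of $V$. Evaluation on a pure tensor
now gives $\Theta E_p(V\beta)=\zeta^s\varphi^{-1}E_p(V)\Theta$, where $\varphi$ acts
diagonally. The last formula follows.\qed

Let $\K$ be the Grothendieck group of equivariant modules which are projective over
$H$, taken with coefficients in $\Z_p$ and modulo the relations $P\omega=P$. It is a
ring, possibly without unit. The group
$\Gamma=\langle\psi\rangle\times\langle\beta\rangle$ acts on $\K$ by right multiplication, and
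$\psi P=P\psi$. The rule
$$
\ch(X)=\sum_{x\in\F_p}\dim\{v\in X\,|\,\varphi(v)=\zeta^xv\}\,\psi^x
$$
defines a ring homomorphism $\ch:\K\to\Z_p[\langle\psi\rangle]$. By \eqref{e:free},
\begin{equation}\label{e:ch}
X\,[H]=\ch(X)\,[H]\qquad(X\in\K).
\end{equation}

Equivariant modules are the modules over the skew group algebra
$H\rtimes(C_p\times C_N)$. Its radical is generated by that of $H$, and its projective
modules are those which are projective over $H$. Since the group $C_p\times C_N$ is
cyclic, Clifford theory takes its simplest form. Each indecomposable projective
equivariant module restricts to the sum of one orbit of modules $P^V$ under twisting by
$\varphi$ and $\tau$. Every orbit occurs, and the modules lying over it are permuted
transitively by $\langle\psi,\omega\rangle$. Thus the restriction map
$\res:\K\to\Z_p\otimes K_0(H)$ satisfies
\begin{equation}\label{e:clifford}
\ker(\res)=(\psi-1)\K,\qquad\res(\K)=(\Z_p\otimes K_0(H))^{\langle\varphi,\tau\rangle}.
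\end{equation}

\section{Proofs of Main Results}
In Lemmas \ref{l:transfer}--\ref{l:dich} we assume the following form of Burnside's
hypothesis.
\begin{quote}
(B) If $V$ is simple, $p\nmid\dim V$ and $\beta V\cong V\beta^w$, then $w\equiv1\pmod p$.
\end{quote}
The first lemma takes the place of the transfer homomorphism. It improves an almost
multiplicative function by averaging, in the manner of \cite{Kaz82}.

\begin{lem}\label{l:transfer}
There is a unique ring homomorphism $\chi:G_0(H)\to\OO$ such that $\chi(\beta)=\zeta$
and $\chi\equiv\dim\pmod\pp$. Moreover $\chi(R_\chi)=pv$ with $v\in\OO$ and
$v\equiv m\pmod\pp$.
\end{lem}
\pf Call an additive map $\chi:G_0(H)\to\OO$ {\em balanced} if $\chi\equiv\dim\pmod\pp$ and
$\chi(\beta X)=\chi(X\beta)=\zeta\chi(X)$ for all $X$. If $V$ is simple of dimension prime
to $p$, then $\beta^iV\beta^j\cong V$ implies $i+j\equiv0\pmod p$, by Lemma \ref{l:ng} and
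(B). So we obtain a balanced map by setting
$\chi(\beta^iV\beta^j)=\zeta^{i+j}\dim V$ for one such $V$ in each two-sided orbit, and
$\chi=0$ on the simple modules of dimension divisible by $p$.

Let $M=\{x\in\OO\otimes K_0(H)\,|\,x\beta=\zeta x\}$. It is a left $G_0(H)$-module. Let $I$ be
a set of representatives for the orbits of length $p$ of $V\mapsto\beta V$ on $\Irr(H)$.
By \eqref{e:dual}, the elements $x_V=\sum_{i\in\F_p}\zeta^{-i}P^V\beta^i$ with $V\in I$ form
an $\OO$-basis of $M$. If $L$ is additive on $G_0(H)$ and $L(X\beta)=\zeta L(X)$ for all $X$,
then
\begin{equation}\label{e:p}
L(x_V)=pL(P^V).
\end{equation}

Let $\chi$ be balanced and $R=R_\chi$. Then $R=\sum_{V\in I}\chi(V)x_V\in M$, and
$\beta R=\zeta R$ by \eqref{e:R}. If $\beta V\cong V$, then $p$ divides both $\dim V$ and
$\dim P^V$ by Lemma \ref{l:ng}. Hence $\sum_{V\in I}\dim V\dim P^V\equiv m\pmod p$. For
every balanced $\chi''$, and in particular for $\chi''=\chi$, we get
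\begin{equation}\label{e:unit}
\chi''(R)/p=\sum_{V\in I}\chi(V)\chi''(P^V)\equiv m\pmod\pp .
\end{equation}

Put $\delta(X,Y)=\chi(XY)-\chi(X)\chi(Y)$, and suppose that $\delta$ takes values in
$\pp^r$. This is always true for $r=1$. Define $\chi'(X)=\chi(XR)/\chi(R)$. By \eqref{e:R},
$$
YR-\chi(Y)R=\sum_V\delta(V,Y)P^V\in\pp^rM .
$$
By \eqref{e:p} and \eqref{e:unit}, $\chi'\equiv\chi\pmod{\pp^r}$, and so $\chi'$ is balanced.
The element $z=YR-\chi'(Y)R$ lies in $\pp^rM$ and $\chi(z)=0$. Applying \eqref{e:p} to
$L=\delta(X,\cdot)$, we find
$$
\bigl(\chi'(XY)-\chi'(X)\chi'(Y)\bigr)\chi(R)=\chi(Xz)=\delta(X,z)\in p\,\pp^{2r}.
$$
Thus $\chi'$ is multiplicative modulo $\pp^{2r}$. The iteration converges to a balanced
ring homomorphism $\chi$.

For this $\chi$ we have $XR_\chi=\chi(X)R_\chi$. If $\chi''$ is another balanced homomorphism,
then $\chi''(R_\chi)\ne0$ by \eqref{e:unit}. Applying $\chi''$ to the last equation gives
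$\chi''=\chi$.\qed

For $b\in\F_p^\times$, let $\chi_b$ and $v_b$ be the conjugates of $\chi$ and $v$ under
$\zeta\mapsto\zeta^b$. Let $\chi_0=\dim$ and $v_0=m$. Define
$$
e_b=\frac{R_{\chi_b}}{pv_b},\qquad e=\sum_{b\in\F_p}e_b .
$$
By \eqref{e:dual} and \eqref{e:R}, the solutions $x$ of $Xx=\chi_b(X)x$, for all $X$, are the
multiples of $e_b$. The element $e_bY$ is a solution and $\chi_b(e_b)=1$, so
$e_bY=\chi_b(Y)e_b$. Therefore the $e_b$ are orthogonal central idempotents, and
\begin{equation}\label{e:eb}
\dim e=1,\qquad e_b=\frac1p\sum_{i\in\F_p}\zeta^{-ib}e\beta^i,\qquad t(e_b)=\frac1{pv_b}.
\end{equation}
The coefficient of $P^V$ in $e$ is
$p^{-1}\bigl(\dim V/m+\Tr_{\OO/\Z_p}(\chi(V)/v)\bigr)$. It lies in $\Z_p$, because
$\chi(V)/v\equiv\dim V/m\pmod\pp$. Hence $e\in\Z_p\otimes K_0(H)$. For each $X$, the congruence
$\chi(X)\equiv\dim X$ provides an $\eta\in\Z_p[\langle\beta\rangle]$ with
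$\chi_b(\eta)=\chi_b(X)$ for all $b$. So
\begin{equation}\label{e:corner}
eX\in e\,\Z_p[\langle\beta\rangle]\qquad(X\in G_0(H)).
\end{equation}
By uniqueness, $\chi$ is invariant under twisting by $\varphi$ and $\tau$. The same is then
true of each $R_{\chi_b}$, and of $e$.

By \eqref{e:clifford}, there is an equivariant module $U$, projective over $H$, with
$\res(U)\equiv e\pmod p$. Also by \eqref{e:clifford}, $U^2-U$ lies in the ideal
$p\K+(\psi-1)\K$, whose $p$th power is contained in $p\K$. Thus, in the unital commutative
$\Z_p$-algebra generated by $U$, the element $U$ is congruent to 0 or 1 modulo each
maximal ideal. It follows that
$$
\te=\lim_{r\to\infty}U^{p^r}
$$
exists in $\K$ and is an idempotent. Its restriction is an idempotent congruent to the
central idempotent $e$ modulo $p$, so $\res(\te)=e$. We set
$$
f(x,y)=\dim W_{x,y}(\te)=\lim_{r\to\infty}\dim W_{x,y}(U^{\otimes p^r})\in\Z_p .
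$$
We also set $u_i=\Tr(\varphi^i|_H)/p$ for $i\in\F_p$, and $u=u_1$. Note that $u_0=m$.

\begin{lem}\label{l:f}
The function $f$ vanishes outside the conic $(x-s)(y-c)=sc$. Moreover $u$ is a non-zero
element of $\Z[\zeta]$, and for $i,b\in\F_p$,
\begin{equation}\label{e:fourier}
\sum_{x,y}f(x,y)\zeta^{ix}=\frac1{u_i},\qquad\sum_{x,y}f(x,y)\zeta^{by}=\frac1{v_b}.
\end{equation}
\end{lem}
\pf Suppose $(x,y)$ is not on the conic. By \eqref{e:power}, every eigenvalue of
$E_{p^r}(U)^{p^r}$ on $W_{x,y}(U^{\otimes p^r})$ is a $pN$th root of unity of order divisible
by $p$. By Lemma \ref{l:galois}, the dimension of this space tends to 0 in $\Z_p$.

By \eqref{e:corner} and \eqref{e:clifford}, $\te\K=\te\,\Z_p[\Gamma]+(\psi-1)\te\K$.
Nakayama's lemma gives $\te\K=\te\,\Z_p[\Gamma]$. The element $\ch(\te)$ is a non-zero
idempotent of a local ring, so it is 1. Then \eqref{e:ch} shows that
$[H]=\te[H]=\te\eta$ for some $\eta\in\Z_p[\Gamma]$. The map
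$h\mapsto\beta\rightharpoonup h$ shows that $[H]\beta=[H]$. Multiply by $\sum_j\beta^j$,
which replaces $\eta$ by an element of $\Z_p[\langle\psi\rangle]$, and apply $\ch$ to identify
that element. The result is
\begin{equation}\label{e:reg}
p\,[H]=\ch(H)\,\te\sum_{j\in\F_p}\beta^j .
\end{equation}
Apply $\sum_x\zeta^{ix}\dim W_{x,0}$ to \eqref{e:reg}. By \eqref{e:shift}, this gives
$$
p=\Tr(\varphi^i|_H)\sum_{x,y}f(x,y)\zeta^{ix},
$$
which is the first formula. It shows that $1/u\equiv1/m\pmod\pp$. So $u$ is a unit of
$\OO$, and $pu\in\Z[\zeta]$ implies $u\in\Z[\zeta]$. The second formula follows from
\eqref{e:eb}, since $t(e\beta^i)=\sum_xf(x,-i)$.\qed

When $sc=0$, the conic is the union of the lines $x=s$ and $y=c$. The values of $f$ on
the second line determine $u$, and the next lemma says that their denominators divide
$v$. For the first line the roles of $u$ and $v$ are exchanged.

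\begin{lem}\label{l:den}
Suppose $sc=0$. Then $f$ takes rational values and $v\in\Z[\zeta]$. Let $D$ be the least
common denominator of the $f(x,c)$ with $x\ne s$, and $D'$ that of the $f(s,y)$ with
$y\ne c$. Then $D$ divides $v$ and $D'$ divides $u$ in $\Z[\zeta]$.
\end{lem}
\pf Let $(x,y)$ be on the conic. By Lemma \ref{l:ind}, $\nu^p_{x,y}$ extends to a
$\Z_p$-linear map $\K\to\OO$, and
\begin{equation}\label{e:nuf}
\nu^p_{x,y}(\te)=f(x,y).
\end{equation}
Take $x=s$, and apply this map to \eqref{e:reg}. By Lemma \ref{l:ind}(iii),
\begin{equation}\label{e:int1}
p\,u_{c-y}\,f(s,y)=\nu^p_{s,y}(H)\in\Z[\zeta].
\end{equation}
Hence $f(s,y)$ lies in $\Q(\zeta)\cap\Z_p$, and so it is rational. For $x\ne s$, Fourier
inversion in \eqref{e:fourier} gives $f(x,c)=p^{-1}\sum_i\zeta^{-ix}/u_i$, which is
rational too. Then \eqref{e:fourier} shows that $v\in\Q(\zeta)$. Since
$pv=\sum_V\chi(V)\chi(P^V)$ is an algebraic integer and $v\in\OO$, we get $v\in\Z[\zeta]$.

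Now take $y=c$. The map $\nu=\nu^p_{x,c}$ vanishes on $(\psi-1)\K$, so by
\eqref{e:clifford} it can be regarded as a function on the
$\langle\varphi,\tau\rangle$-invariants of $\Z_p\otimes K_0(H)$. Its values on orbit sums lie in
$\Z[\zeta]$. Let $b=s-x$. By \eqref{e:eb}, \eqref{e:nuf} and Lemma \ref{l:ind}(iii), we
have $\nu(e_b)=f(x,c)$, that is,
\begin{equation}\label{e:int2}
p\,v_b\,f(x,c)=\nu(R_{\chi_b}).
\end{equation}
The right side is an algebraic integer, because $R_{\chi_b}$ is a combination of orbit sums
with the algebraic integers $\chi_b(V)$ as coefficients.

The denominators of $f$ are prime to $p$. By \eqref{e:int1}, the denominator of $f(s,y)$
for $y\ne c$ divides a conjugate of $u$, and hence it divides $u$. In the same way,
\eqref{e:int2} shows that $D$ divides $v$.\qed

For the case $sc\ne0$ we need an analogue of the theorem of \cite{Ost09} that a formal
codegree differs from its conjugates by units.

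\begin{lem}\label{l:assoc}
For $i\in\F_p^\times$, the quotient $u_i/u$ is a unit of $\Z[\zeta]$.
\end{lem}
\pf Put $A=pu$ and $A'=pu_i$. Choose a prime $q\equiv i\pmod p$ which divides neither $pN$
nor the norm of $A$, and let $\mu=\sum_x\zeta^x\nu^q_{x,0}$. Replacing $V$ by $V\omega$ or
$V\psi$ multiplies $E_q(V)$ by a root of unity of order prime to $q$. In the second case
it also multiplies the operator $\varphi$ on $V^{\otimes q}$ by $\zeta^q$. Hence
$\mu(V\omega)=\mu(V)$ and $\mu(V\psi)=\zeta^q\mu(V)$. By \eqref{e:free} and additivity,
$$
\mu(H^{\otimes j})=(A')^{j-1}\mu(H),\qquad\sum_x\zeta^x\dim W_{x,0}(H^{\otimes j})=A^{j-1}.
$$
Lemma \ref{l:ind}(ii) therefore gives
$$
(A')^{q^r-1}\mu(H)\equiv A^{q^{r+1}-1}\pmod{q^{r-r_0}}.
$$
From $A'\equiv A^q\pmod q$ we get $(A')^{q^r}\equiv A^{q^{r+1}}\pmod{q^r}$. Multiply the
displayed congruence by $AA'$ and cancel $(A')^{q^r}$, which is prime to $q$. We obtain
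$A\mu(H)\equiv A'\pmod{q^{r-r_0}}$ for all large $r$, so $A\mu(H)=A'$. Thus $u_i/u$ is an
algebraic integer, and its norm is 1.\qed

\begin{lem}\label{l:dich}
Either $\beta$ is central in $H^*$, or $H$ has a central group-like element $z$ of order
$p$ with $\beta(z)=\zeta$.
\end{lem}
\pf The number $pu$ is a sum of $n$ roots of unity, and $pv=\sum_V\chi(V)\chi(P^V)$. By
\eqref{e:perron}, $|u|\le m$ and $|v|\le m$ in every complex embedding. We first show that
equality holds for $u$ or for $v$. We use the fact that if all conjugates of a non-zero
algebraic integer have absolute value at most 1, then they all have absolute value 1.

Suppose $sc\ne0$. Then the conic misses the line $x=s$, and \eqref{e:fourier} gives
$\sum_{i\in\F_p}\zeta^{-is}/u_i=0$. Hence
$$
u/m=-\sum_{i\ne0}\zeta^{-is}u/u_i ,
$$
which is an algebraic integer by Lemma \ref{l:assoc}. So $|u|=m$.

Suppose $sc=0$. By Lemma \ref{l:f},
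$$
\frac{\zeta^{-s}}u-\frac1m=\sum_{x\ne s}f(x,c)(\zeta^{x-s}-1),\qquad
\frac{\zeta^{-c}}v-\frac1m=\sum_{y\ne c}f(s,y)(\zeta^{y-c}-1).
$$
Multiply these equations by $\zeta^suD/D'$ and $\zeta^cvD'/D$, respectively. By Lemma
\ref{l:den},
$$
\frac D{D'}\Bigl(1-\frac{\zeta^su}m\Bigr)\quad\mbox{and}\quad
\frac{D'}D\Bigl(1-\frac{\zeta^cv}m\Bigr)
$$
lie in $(1-\zeta)\Z[\zeta]$. If $\rho=D/D'\le1$, subtract the first number from 1. We find
that $(1-\rho)+\rho\,\zeta^su/m$ is an algebraic integer, and it is non-zero because it is
congruent to 1 modulo $1-\zeta$. Its conjugates have absolute value at most 1, and this
forces $|u|=m$. If $D'\le D$, the second number gives $|v|=m$ in the same way.

If $|u|=m$, then all the eigenvalues of $\varphi$ on $H$ are equal. Since $\varphi(1)=1$, we
have $\varphi=id_H$, and $\beta$ is central.

Assume $|v|=m$. Let $F$ be the number field generated by $\zeta$ and the values of $\chi$,
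and fix a complex embedding of $F$. The equality $|\sum_V\chi(V)\chi(P^V)|=n$ and
\eqref{e:perron} show that $|\chi(X)|=\dim X$ when $X$ is simple or indecomposable
projective. The same then holds when $X$ is a tensor product of two simple modules. For any
such $X$, the triangle inequality shows that every composition factor $V$ of $X$ satisfies
$$
d(V):=\chi(V)/\dim V=\chi(X)/\dim X .
$$
Thus $d$ is constant on each block of $H$, and it takes the value $d(V)d(V')$ on the
composition factors of $V\otimes V'$. Embed $F$ in $k$ over $\Q(\zeta)$, and let $z$ be the
central element of $H$ which acts on each block by the scalar $d$. Then $\Delta(z)$ and
$z\otimes z$ act in the same way on all tensor products of modules. So $z$ is group-like, and
$\beta(z)=d(k_\beta)=\zeta$. The $p$-part of $z$ has order $p$, and it is the required
element.\qed

We state the main theorem in the dual form, for a group-like element of $H$.

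\begin{thm}\label{t:main}
Let $H$ be a Hopf algebra of dimension $mp$ over $k$, where $p$ is an odd prime not dividing
$m$, and let $a\in G(H)$ have order $p$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] If $C$ is a simple subcoalgebra of $H$ of dimension prime to $p$ and
$aC=Ca^w$, then $w\equiv1\pmod p$.
\item[\rm(ii)] Either $a$ is central in $H$, or there is a $z\in G(H^*)$ of order $p$, central in
$H^*$, with $z(a)\ne1$.
\end{enumerate}
If such a $z$ exists, then $H=K\rtimes\langle a\rangle$ for a normal Hopf subalgebra $K$ of
dimension $m$.
\end{thm}
\pf The simple subcoalgebras of $H$ are the coefficient spaces $C_V$ of the simple
$H^*$-modules $V$. We have $\dim C_V=(\dim V)^2$, $aC_V=C_{aV}$ and $C_Va=C_{Va}$. So (i) is
condition (B) for the Hopf algebra $H^*$ and its character $a$, and Lemma \ref{l:dich} gives
(ii).

If $a$ is central, then (i) follows from Lemma \ref{l:ng}. Suppose that $z$ exists, and choose
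$\zeta=z(a)$. The spaces $H_i=\{h\in H\,|\,z\rightharpoonup h=\zeta^ih\}$ form an algebra grading
of $H$ by $\F_p$, with $a\in H_1$. Since $z\rightharpoonup h=h\leftharpoonup z$, each $H_i$ is a
subcoalgebra and $S(H_i)=H_{-i}$. A simple subcoalgebra lies in a single $H_i$, so (i) follows
by comparing degrees. Finally, $K=H_0$ is a normal Hopf subalgebra and $H_i=Ka^i$.\qed

Both alternatives are needed. In the group algebra of a non-abelian group
$C_q\rtimes C_p$, the element $a$ is not central. On the other hand, consider the Hopf algebra
of dimension $4p$ generated by a group-like element $h$ of order $2p$ and an element $x$, with
$$
hx=-xh,\qquad x^2=0,\qquad\Delta(x)=x\otimes1+h\otimes x .
$$
Here $a=h^2$ is central. If $z\in G(H^*)$ is central in $H^*$, then
$z\rightharpoonup x=x\leftharpoonup z$ gives $z(h)=1$, so the second alternative fails.

When $p>m$, condition (i) holds automatically in a normal Hopf subalgebra with cyclic
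quotient.

\begin{thm}\label{t:large}
Let $H$ be a Hopf algebra of dimension $mp$ over $k$, where $p>m$ is an odd prime, and let
$a\in G(H)$ have order $p$. Then $a$ lies in a normal Hopf subalgebra $L$ such that
$H/HL^+\cong k[C_d]$ for some common divisor $d$ of $m$ and $p-1$, and one of the following
holds:
\begin{enumerate}
\item[\rm(i)] $a$ is central in $L$;
\item[\rm(ii)] $L=K\rtimes\langle a\rangle$ for a normal Hopf subalgebra $K$ of $L$ of dimension
$m/d$.
\end{enumerate}
\end{thm}
\pf We work with $H^*$-modules, and write $P(V)$ for the projective cover of $V$. Since
$\dim H<p^2$, every simple module $V$ has dimension less than $p$. By Lemma \ref{l:ng},
$\langle a\rangle$ acts freely on $\Irr(H^*)$ from each side. Therefore
\begin{equation}\label{e:small}
(\dim V)^2\le\dim V\dim P(V)\le m<p .
\end{equation}
There are fewer than $p^2$ simple modules, so no orbit of the two-sided action is free. Hence
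$aV\cong Va^{w(V)}$ for a unique $w(V)\in\F_p^\times$.

Let $X$ be a module of dimension less than $p$ with $aX\cong Xa^w$. The permutation
$V\mapsto aVa^{-w}$ has order dividing $p$, and it preserves the set of composition factors of
$X$. This set has fewer than $p$ elements, so all of them satisfy $w(V)=w$. By
\eqref{e:small}, this applies to $X=P(V)$ with $w=w(V)$, and to $X=V\otimes V'$ with
$w=w(V)w(V')$.

Thus $w$ grades the tensor category of $H^*$-modules faithfully by a subgroup $C_d$ of
$\F_p^\times$. Correspondingly, $H$ has an algebra grading by $C_d$ whose components are non-zero
subcoalgebras. Its neutral component $L$ is a normal Hopf subalgebra with
$H/HL^+\cong k[C_d]$, and $\dim L=mp/d$. It contains $a$, and its simple subcoalgebras are the
$C_V$ with $w(V)=1$. So Theorem \ref{t:main} applies to $L$.\qed

\begin{cor}
Let $H$ be a finite-dimensional Hopf algebra over $k$ whose only normal Hopf subalgebras are
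$k$ and $H$. If $\dim H$ is not a prime, then $p^2\le\dim H$ for every prime $p$ dividing
$|G(H)|$.
\end{cor}
\pf Suppose $p^2>\dim H$. Then $p$ is odd, and $L=H$ in Theorem \ref{t:large}. In case (i),
$k[\langle a\rangle]$ is normal and so equals $H$. In case (ii), $K=k$. Both give $\dim H=p$.\qed

Condition (i) of Theorem \ref{t:main} also holds when $a$ is detected by a group-like element
of $H^*$.

\begin{lem}\label{l:pair}
Let $H$ have dimension $mp$, where $p$ is an odd prime not dividing $m$. Let $a\in G(H)$ and
$\gamma\in G(H^*)$ have order $p$, with $\gamma(a)\ne1$. Then $a$ is central in $H$ or $\gamma$ is
central in $H^*$.
\end{lem}
\pf Let $V$ be a simple $H^*$-module of dimension prime to $p$ with $aV\cong Va^w$. The trace
of $\gamma$ on $V$ is congruent to $\dim V$ modulo $1-\zeta$, so it is non-zero. Comparing the
traces of $\gamma$ on $aV$ and $Va^w$, we get $\gamma(a)=\gamma(a)^w$. Hence Theorem \ref{t:main}
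applies. If $a$ is not central, then $\langle z\rangle$ is a central Sylow $p$-subgroup of
$G(H^*)$, and so it contains $\gamma$.\qed

\begin{thm}\label{t:yd}
Let $G$ be a cyclic group of odd square-free order, and let $R$ be a finite-dimensional
Yetter-Drinfeld Hopf algebra over $k[G]$ whose dimension is prime to $|G|$. Then the braiding on
$R\otimes R$ is the flip, and so $R$ is an ordinary Hopf algebra. If $|G|$ is a prime, then the
action or the coaction on $R$ is trivial.
\end{thm}
\pf Let $H$ be the biproduct of $R$ and $k[G]$ (cf.\ \cite{Rad85}), and let $p$ be a prime
dividing $|G|$. Take an element $a\in G$ and a character $\gamma$ of $G$, both of order $p$, and
pull $\gamma$ back to $H$. Then $\gamma(a)\ne1$. For $r\in R$ of degree $h\in G$, we have
$$
ara^{-1}=a\cdot r,\qquad\gamma\rightharpoonup r=r,\qquad r\leftharpoonup\gamma=\gamma(h)r .
$$
By Lemma \ref{l:pair}, either $a$ acts trivially on $R$, or all degrees occurring in $R$ have
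trivial $p$-part. As this holds for each $p$, every degree occurring in $R$ acts trivially on
$R$.\qed

We return to Hopf algebras of square-free dimension. At the prime 2 we use
\cite[Lemmas 3.1 and 3.2]{BYZ26}, which rest on the parity arguments of \cite{Ng04, Ng05}. They
state that a non-semisimple Hopf algebra has dimension divisible by 4 if $S^4=id$, and also if
$S^8=id$ and it has a group-like element of order 2. They are stated over the complex numbers,
and they carry over to $k$ because $H$ is defined over a finitely generated field.

\begin{thm}\label{t:sf}
Let $H$ be a Hopf algebra of square-free dimension over $k$. Then $H$ is semisimple if and only
if the fourth power of the antipode preserves every simple subcoalgebra of $H$ and of $H^*$. In
particular, $H$ is semisimple if $G_0(H)$ and $G_0(H^*)$ are commutative, or if the fourth powers
of the antipodes of $H$ and $H^*$ are inner.
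\end{thm}
\pf If $H$ is semisimple, then so is $H^*$ by \cite{LR88}. Both are then unimodular, and
$S^4=id_H$ by \eqref{e:radford}.

Conversely, assume the condition. By \eqref{e:radford}, $S^4(C)=gCg^{-1}$ for every subcoalgebra
$C$ of $H$. So $gC=Cg$ when $C$ is simple. Let $a$ be a power of $g$ of odd prime order $p$. If
$aC=Ca^w$, then $C=Ca^{w-1}$. By Lemma \ref{l:ng}, condition (i) of Theorem \ref{t:main} holds.
If $z\in G(H^*)$ is central in $H^*$, then
$$
z(g)\lambda=z\lambda=\lambda z=\lambda ,
$$
and hence $z(a)=1$. Therefore $a$ is central in $H$. The order of $g$ is square-free, so the odd
part of $g$ is central in $H$. In the same way, the odd part of $\alpha$ is central in $H^*$.

By \eqref{e:radford}, $S^8=id_H$, and $S^4=id_H$ if both $g$ and $\alpha$ have odd order. Suppose
that $H$ is not semisimple. Then neither is $H^*$, and the results quoted above, applied to $H$ or
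to $H^*$, show that 4 divides $\dim H$. This is a contradiction.

For the last statement, commutativity of $G_0(H^*)$ gives $gC=Cg$ for all simple subcoalgebras
$C$ of $H$. Likewise, an inner automorphism of $H^*$ fixes the class of every simple
$H^*$-module, so its transpose preserves every such $C$. The same arguments apply with $H$ and
$H^*$ exchanged.\qed

\end{document}
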